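# A Converse of the Fundamental Theorem on Hypergeometric Multisums

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sequences that can be written as terminating hypergeometric multisums are characterized by the differential equations of their generating functions. In particular, the coefficients of every power series solution of a Picard–Fuchs equation form a multisum of ratios of factorials. An explicit holonomic sequence is shown not to be a multisum of any kind.

## 1. Introduction

A sequence is commonly regarded as *explicitly known* once it has been written as a finite sum of products and quotients of factorials. The classical orthogonal polynomials are known in this sense, and so are both sequences in Apéry's proof that $\zeta(3)$ is irrational [P]. An expression of this kind, with any fixed number of summation signs, is a *hypergeometric multisum*.

The fundamental theorem of Wilf and Zeilberger [WZ1, WZ2] says that every multisum is *holonomic*: it satisfies a linear recurrence with polynomial coefficients. The same theorem supplies linear differential equations for integrals of hyperexponential functions. The way back, from a recurrence to a sum, is the *inverse problem* of the subject [CK]. Which holonomic sequences are multisums?

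Several partial answers are known. Garoufalidis [G] proved that balanced sums of factorial ratios with algebraic data generate $G$-functions. Answering a question of Zeilberger, he also found a holonomic sequence that is not such a sum. Bostan, Lairez and Salvy [BLS] identified the smaller class of binomial sums with the diagonals of rational functions, which are the subject of Christol's conjecture [C]. Diagonals have essentially integer coefficients, so they already miss Apéry's second sequence. Multiple series are known for rigid Fuchsian equations [O], and one can search for sums with a prescribed kernel [JP].

Here we give a necessary and sufficient condition. A sequence is a multisum exactly when its generating function satisfies an equation built from those of hyperexponential integrals. Thus the two halves of the fundamental theorem produce the same class of equations, and *every* power series solution of such an equation, at an ordinary or a singular point, is given by terminating sums.

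Further we show that balanced sums of factorial ratios correspond exactly to equations of geometric origin. Hypergeometric series in one variable are known not to suffice for Siegel's $E$-functions [FJ], or for $G$-functions of geometric origin [FLQ]. Multiple series do suffice whenever the origin is geometric. Finally, we exhibit a holonomic sequence that is not a multisum even when unbalanced terms and arbitrary complex parameters are allowed.

The condition is not a decision procedure, and we do not try to minimize the number of summation signs. The $q$-case is not treated.

## 2. Multisums and hyperexponential integrals

Let $\mathbf n$ be a tuple of free variables and $\mathbf k$ a tuple of summation variables. A *range* is a set $\Omega$ of integer points $(\mathbf n,\mathbf k)$, defined by finitely many linear inequalities with integer coefficients, that has finitely many points for each $\mathbf n$. On a range, $|\mathbf k|=O(|\mathbf n|+1)$. A *proper-hypergeometric term* on $\Omega$ is

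$$F(\mathbf n,\mathbf k)=P(\mathbf n,\mathbf k)\,\boldsymbol\xi^{(\mathbf n,\mathbf k)}\prod_{i=1}^s (c_i)_{\ell_i(\mathbf n,\mathbf k)}^{\;\delta_i},\qquad (c)_\ell=c(c+1)\cdots(c+\ell-1).\tag{1}$$

Here $P$ is a complex polynomial, $\boldsymbol\xi$ has nonzero complex entries, $\delta_i=\pm1$, and $c_i\in\mathbb C\setminus\{0,-1,-2,\dots\}$. The $\ell_i$ are affine forms with integer coefficients that are nonnegative on $\Omega$. These are the terms of [WZ1] with the range displayed. A factorial whose argument changes sign is brought to this form by cutting the range and using

$$(c)_{-\ell}=(-1)^\ell/(1-c)_\ell .\tag{2}$$

**Definition.** A *multisum* is a finite sum of functions $\mathbf n\mapsto\sum_{\mathbf k:(\mathbf n,\mathbf k)\in\Omega}F(\mathbf n,\mathbf k)$. It is *balanced* if, in each of its terms, $\sum\delta_i\ell_i$ is constant on $\Omega$. It is a *factorial multisum* if it is balanced and all $c_i=1$.

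A function with rational logarithmic derivatives is *hyperexponential*. It has the form

$$H=e^{g}\prod_j f_j^{\alpha_j},\tag{3}$$

with $g,f_j$ rational and $\alpha_j\in\mathbb C$. Let the variables be $t$ and $\mathbf y$, and let $Q$ be a polynomial such that $g$ and the $f_j^{\pm1}$ lie in $R=\mathbb C(t)[\mathbf y,1/Q]$. The *telescoping module* is

$$T(H,Q)=RH\Big/\sum_j D_{y_j}(RH).$$

It is a module over $\mathcal D=\mathbb C(t)[D_t]$. The operators that kill the class of $H$ are the telescopers of $H$ with certificates in $R$. By the *factors* of an operator $L\ne0$ we mean the composition factors of $\mathcal D/\mathcal DL$.

More generally, let $X$ be a smooth variety over a rational function field $K=\mathbb C(\mathbf x)$, with $g$ regular and the $f_j$ invertible on $X$. Write $\mathcal H^i(X,H)$ for the de Rham cohomology of $X/K$ twisted by $H$, with its Gauss–Manin action of the $D_{x_j}$. Thus $T(H,Q)$ is the top cohomology of $\operatorname{Spec}R$. An operator is *of geometric origin* if each of its factors occurs in a Picard–Fuchs module $\mathcal H^i(X,1)$ over $\mathbb C(t)$; see [A]. We use three standard facts.

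**(F1)** $\mathcal H^i(X,H)$ is finite-dimensional over $K$. The same holds with coefficients in any vector bundle with integrable connection [HTT, §3.2].

**(F2)** If $Z\subset X$ is smooth and closed, of pure codimension $c$, there is an exact sequence of differential modules $\mathcal H^{i-2c}(Z,H)\to\mathcal H^i(X,H)\to\mathcal H^i(X\setminus Z,H)$ [HTT, §1.7].

**(F3)** If $g=0$, then $\mathcal H^i(X,H)$ has regular singularities [D, II.7]. If $H=1$ and $K=\mathbb C(t)$, its exponents are rational [K, §14].

## 3. The converse theorem

**Theorem 1.** *Let $a(n)$, $n\ge0$, be a complex sequence, and let $f=\sum a(n)t^n$ be its formal generating series.*

(i) *$a$ is a multisum if and only if $f$ is annihilated by a nonzero operator each of whose factors occurs in some $T(H,Q)$.*

(ii) *$a$ is a balanced multisum if and only if the same holds with $g=0$ in* (3).

(iii) *$a$ is a factorial multisum if and only if $f$ is annihilated by an operator of geometric origin.*

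The conditions concern the equation and not the particular solution. With $N$ the forward shift in $n$, this gives the following.

**Corollary A.** *Let $\mathcal P(N,n)$ be a nonzero operator of least order that annihilates a given multisum for large $n$. Alternatively, let it be of least order such that*
$$\mathcal PF=\sum_i\Delta_{k_i}(R_iF),\qquad R_i\text{ rational},$$
*for a given proper-hypergeometric $F(n,\mathbf k)$, with no condition on its support. Then every sequence annihilated by $\mathcal P$ for large $n$ is a multisum.*

In particular, a nonterminating sum that satisfies its telescoped recurrence is a linear combination of terminating sums, with coefficients independent of $n$.

**Corollary B.** *A series in $\overline{\mathbb Q}[[t]]$ satisfies an equation of geometric origin if and only if its coefficients form a factorial multisum with algebraic $P$ and $\boldsymbol\xi$. Hence the Bombieri–Dwork conjecture, that every $G$-function satisfies an equation of geometric origin, is equivalent to the assertion that every $G$-function has such coefficients.*

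The first two classes in Theorem 1 are separated by a simple test.

**Theorem 2.** *A multisum $a(n)$ can be written as a balanced multisum if and only if its generating series satisfies a Fuchsian equation.*

## 4. Proof of the theorem: from sums to integrals

We first prove the "only if" statements. The conditions on $f$ are preserved by addition, so consider a single term (1), on a range where $n\ge0$. Inserting trivial factors, we may assume $s\ge2$. By (2), after absorbing signs,

$$F=P\,\boldsymbol\xi^{(n,\mathbf k)}\prod_i(\gamma_i)_{m_i},\qquad m_i=\delta_i\ell_i,\quad \gamma_i\in\{c_i,\,1-c_i\}.$$

On $\Omega$ each rational function $(\gamma_i+\varepsilon)_{m_i}$ is regular at $\varepsilon=0$. Put

$$S(t,\mathbf y)=\sum_{\Omega}P\,\boldsymbol\xi^{(n,\mathbf k)}\,t^n\,\mathbf y^{\mathbf m(n,\mathbf k)} .$$

The lattice points of a rational polyhedron without lines have a rational generating function, whose denominator factors correspond to generators of the recession cone [B]. Here those generators have positive $n$-coordinate. Hence $S$ is a Laurent polynomial divided by factors $1-\eta t^b\mathbf y^{\mathbf v}$ with $b\ge1$. Let $Q$ be the product of the $y_i$ and the numerators of these factors. Then $S\in R\subset\mathbb C[\mathbf y^{\pm1}]((t))$.

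Set $H_\varepsilon=\prod y_i^{\gamma_i+\varepsilon-1}e^{-y_i}$, and define a formal Euler integral by

$$I(\mathbf y^{\mathbf m}H_\varepsilon)=\prod_i(\gamma_i+\varepsilon)_{m_i}\qquad(\mathbf m\in\mathbb Z^s).$$

It kills $\mathbf y$-derivatives, because $(c)_{m+1}=(c+m)(c)_m$.

If the term is balanced, with $\sum m_i=\mu$ on $\Omega$, use Dirichlet's integral instead. Substitute $y_s=1-y_1-\dots-y_{s-1}$ throughout, drop the exponentials from $H_\varepsilon$, and put

$$I(\mathbf y^{\mathbf m}H_\varepsilon)=\frac{(\gamma+s\varepsilon)_\mu}{(\gamma+s\varepsilon)_{m_1+\dots+m_s}}\prod_i(\gamma_i+\varepsilon)_{m_i},\qquad\gamma=\sum\gamma_i .$$

The same recurrence shows that this respects the relation $\sum y_i=1$ and kills derivatives in $y_1,\dots,y_{s-1}$.

In both cases the values of $I$ have poles of order at most $s+1$ at $\varepsilon=0$. Extend $I$ linearly in $\varepsilon$ and coefficientwise in $t$, and take the coefficient of $\varepsilon^0$. We obtain a $\mathcal D$-linear map

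$$(R[\varepsilon]/\varepsilon^{s+2})H_\varepsilon\big/(\mathbf y\text{-derivatives})\longrightarrow\mathbb C((t))$$

that sends $SH_\varepsilon$ to $f$. The powers of $\varepsilon$ filter the module on the left, and the graded pieces are quotients of $T(H_0,Q)$. So every factor of the minimal operator of $f$ occurs in $T(H_0,Q)$. In the balanced case $H_0$ has no exponential. In the factorial case it is a unit of $R$, so $T(H_0,Q)$ is a Picard–Fuchs module. ∎

Together with (F3), this proves the following, which we need for the other direction.

**(F4)** *The generating series of a balanced multisum $a(n)$ satisfies a Fuchsian equation. For a factorial multisum the exponents can be taken rational.*

## 5. Proof of the theorem: from integrals to sums

Fix one of the three kinds of multisum: general, balanced or factorial. In this section "multisum" means a multisum of that kind. Call a power series in any number of variables a *sum-series* if its coefficients form a multisum.

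We show that having a basis of sum-series solutions passes from one ordinary point to all ordinary points, then to singular points, and then through an integral sign. The first two steps rest on one observation: a polynomial of degree $O(n)$ is recovered from $O(n)$ of its coefficients or values by a *terminating* sum.

Directly from the definition, multisums are closed under sums, products, integer affine substitutions, and further summation over a range. In one variable, finitely many values may be changed.

**Lemma 1.** (a) *Sum-series are closed under sums, products and derivatives. A series whose first derivatives are sum-series is a sum-series.*

(b) *They are closed under substitution of rational functions that are regular and vanish at the origin.*

(c) *Let $z(\mathbf x)$, with $z(0)=0$, be a root of a polynomial $\Psi(\mathbf x,z)$ with $\Psi_z(0,0)\ne0$. If $\varphi(\mathbf x,z)$ is a sum-series, so is $\varphi(\mathbf x,z(\mathbf x))$.*

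(d) *A balanced term with rational $c_i$ is a factorial multisum.*

*Proof.* For (a), use the Cauchy product and $1/|\mu|=(|\mu|-1)!/|\mu|!$.

For (b), polynomial substitutions are covered by the multinomial theorem, and $x_1\mapsto x_1/(1+v)$ by the binomial series. Composing these gives all the required substitutions. Since $1/(1+v)$ is a sum-series, so is every rational function regular at the origin.

For (c), put $\Theta=z-\Psi/\Psi_z(0,0)$. The residue formula, as in Furstenberg [F], gives
$$\varphi(\mathbf x,z(\mathbf x))=\sum_{j\ge0}[z^jv^j]\;\frac{\varphi\cdot(1-\Theta_z)}{1-v\Theta}.$$
Each monomial of $\Theta$ is divisible by some $x_i$ or by $z^2$. So only $j\le2|\mu|$ contribute to the coefficient of $\mathbf x^\mu$.

For (d), it suffices to treat $((c)_\ell/\ell!)^{\pm1}$. The positive power is covered by (c), applied to $(1-x)^{-c}$. For $c=j/b$ with $1\le j\le b$, the negative power follows from $\prod_{i=1}^b(i/b)_\ell=(b\ell)!/b^{b\ell}$. Changing $c$ by an integer only shifts $\ell$ and introduces polynomial factors and factors $1/(\ell+i)$ with $i$ a positive integer. ∎

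It follows that (3) is a sum-series about any point where $g$ and the $f_j^{\pm1}$ are regular. For the balanced kind we require $g=0$, and for the factorial kind also $\alpha_j\in\mathbb Q$.

### Ordinary points

A *system* is a finite-dimensional $\mathbb C(\mathbf x)$-space $V$ with commuting operators $D_i$ that obey Leibniz's rule. A column $\mathbf e$ of basis vectors satisfies $D_i\mathbf e=A_i\mathbf e$. A point $\mathbf x_0$ is *ordinary* if the $A_i$ are regular there. The fundamental matrix at $\mathbf x_0$ is the solution of $D_iY=A_iY$, $Y(\mathbf x_0)=1$.

Call $V$ *explicit* if, for some basis and some ordinary point, the entries of $Y$ are sum-series in $\mathbf x-\mathbf x_0$. By (F4), an explicit system in one variable is Fuchsian for the balanced kind, and also has rational exponents for the factorial kind.

**Lemma 2.** *Let $V$ be explicit.*

(a) *For every basis and every ordinary point, the entries of $Y$ and $Y^{-1}$ are sum-series.*

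(b) *Let $\mathcal I$ be a set of indices and $q$ a common denominator of the $A_i$, $i\in\mathcal I$. Let $w=q^{-b}\rho\,\mathbf e$, where $\rho$ is a row of polynomials. For multi-indices $\nu$ supported in $\mathcal I$,*
$$\frac{D^\nu w}{\nu!}=q^{-|\nu|-b}\sum_{|\mu|\le C(|\nu|+1)}\mathbf x^\mu\,\kappa(\nu,\mu)\,\mathbf e,\tag{4}$$
*where $C$ is an integer constant and $\kappa$ is a row of multisums.*

(c) *Subsystems, quotients and extensions of explicit systems are explicit.*

*Proof.* Start with the given basis and point. The determinant of $Y$ has the form (3), with $g$ regular at $\mathbf x_0$ and with distinct irreducible polynomials $f_j$ that do not vanish there. For the balanced and factorial kinds, restrict it to a generic line through $\mathbf x_0$ and apply (F4). This shows that $g$ is constant, and for the factorial kind that the $\alpha_j$ are rational. Hence $1/\det Y$ is a sum-series, and so are the entries of $Y^{-1}$.

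Next we prove (b) for this basis when $q(\mathbf x_0)\neq0$. By induction on $|\nu|$, the coordinate row of $q^{|\nu|+b}D^\nu w/\nu!$ is polynomial, of degree at most $C(|\nu|+1)$. By Taylor's formula it is the coefficient of $\mathbf h^\nu$ in
$$q(\mathbf x)^b\cdot(q^{-b}\rho Y)\big(\mathbf x+q(\mathbf x)\mathbf h\big)\cdot Y(\mathbf x)^{-1},$$
where $h_i=0$ for $i\notin\mathcal I$. This is a sum-series in $(\mathbf x-\mathbf x_0,\mathbf h)$ by Lemma 1. Because of the degree bound, re-expanding in powers of $\mathbf x$ is a terminating summation. This gives (4).

Now take all indices, the least common denominator $q$, and basis vectors for $w$. Evaluating (4) at another ordinary point gives the Taylor coefficients of the fundamental matrix there, as multisums. A change of basis can be made at a point where it is regular and invertible. This proves (a), and then (b) follows in general by moving $\mathbf x_0$.

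For (c), use a basis adapted to a subsystem, so that
$$A_i=\begin{pmatrix}A_i'&0\\B_i&A_i''\end{pmatrix},\qquad Y=\begin{pmatrix}Y_1&0\\Y_2Z&Y_2\end{pmatrix},\qquad D_iZ=Y_2^{-1}B_iY_1 .$$
The assertions follow from (a) and Lemma 1(a). ∎

### Singular points

The next lemma carries a recurrence from $n=+\infty$ to $n=-\infty$ by interpolation.

**Lemma 3.** *A formal power series solution of an explicit system in one variable, at any point of $\mathbb P^1$, has sum-series components.*

*Proof.* A component is killed by the minimal operator $L$ of a basis vector, and $\mathcal D/\mathcal DL$ is explicit by Lemma 2(c). Möbius transformations preserve explicitness, by Lemma 1(b). So we may suppose that the given point is $\infty$ and that $0$ is an ordinary point of $L$.

Let $d$ be the order of $L$, and normalize
$$L=\sum_{j=0}^Jt^jp_j(tD_t),\qquad p_0p_J\ne0 .$$
Then $p_0(z)$ is a constant times $z(z-1)\cdots(z-d+1)$. If $J=0$, the solution has finitely many terms, so let $J\ge1$. The coefficients of a solution $\sum u(n)t^n$ satisfy $\sum_jp_j(n-j)u(n-j)=0$. Put $U(n)=(u(n),\dots,u(n-J+1))^T$ and $p(n)=p_J(n-J)$. The recurrence becomes

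$$p(n)\,U(n-1)=M(n)\,U(n),\qquad \det\frac{M(n)}{p(n)}=\pm\frac{p_0(n)}{p(n)},\tag{5}$$

where $M$ is a polynomial matrix of degree at most $d$. Choose $n_0\ge J$ so that $p_0(n)p(n)\ne0$ for all integers $|n|\ge n_0$.

Let $Z(n)$, $n\ge n_0$, be the matrix solution of (5) with $Z(n_0)=1$. Each column gives a power series $\varphi$ such that $L\varphi$ is a polynomial. So $\varphi$ is a component of a solution, at the ordinary point $0$, of an extension formed from the system of $L$ and the trivial system. By Lemma 2, the entries of $Z(n)$ are multisums.

Moreover,
$$1/\det Z(n)=\prod_{i=n_0+1}^n\big(\pm p_0(i)/p(i)\big)$$
is a term (1). It is balanced if $L$ is Fuchsian, since then $\deg p=d$. Its parameters are rational if the exponents at $\infty$ are. By (F4) and Lemma 1(d), the entries of $Z(n)^{-1}$ are therefore multisums of the kind under consideration.

The product $M(z-m+1)\cdots M(z-1)M(z)$ is a polynomial in $z$ of degree at most $dm$. At $z=n_0+m+j$, for $j\ge0$, it equals
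$$\prod_{i=1}^mp(n_0+j+i)\cdot Z(n_0+j)\,Z(n_0+j+m)^{-1}.$$
Interpolate at the nodes $0\le j\le dm$ and evaluate at $z=-n_0$. For every solution of (5) on $n\le-n_0$, Lagrange's formula gives

$$\begin{aligned}U(-n_0-m)=\sum_{j=0}^{dm}\;&\frac{(-1)^j\,(2n_0+m+dm)!}{(2n_0+m-1)!\,(2n_0+m+j)\,j!\,(dm-j)!}\;\prod_{i=1}^m\frac{p(n_0+j+i)}{p(1-n_0-i)}\\&\times Z(n_0+j)\,Z(n_0+j+m)^{-1}\,U(-n_0).\end{aligned}$$

The first factor is balanced. Each root $\beta$ of $p$ contributes to the second factor the balanced term
$$\frac{(-1)^m\,(n_0+1-\beta)_{m+j}}{(n_0+1-\beta)_j\,(n_0+\beta)_m},$$
whose parameters are rational for the factorial kind. So $U(-n_0-m)$ is a multisum in $m$. Apart from finitely many, these are the coefficients of the solution at $\infty$. ∎

### One integration

Call a module over $\mathbb C(\mathbf x)[D_{\mathbf x}]$ *explicit* if its finitely generated submodules are explicit systems. This ring is Noetherian, so Lemma 2(c) extends to such modules.

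**Lemma 4.** *If $V$ is an explicit module over $\mathbb C(\mathbf x,y)$, then the kernel and cokernel of $D_y$ on $V$ are explicit over $\mathbb C(\mathbf x)$.*

*Proof.* We may assume that $V$ is a system. Elements of the kernel that are independent over $\mathbb C(\mathbf x)$ are independent over $\mathbb C(\mathbf x,y)$. So a basis of the kernel is a basis of a subsystem of $V$, with the same fundamental matrix. Hence the kernel is explicit.

Write $D_y\mathbf e=B\mathbf e$. Let $q$ be any common denominator of $B$ and the $A_i$, and let $\Lambda$ be the span of $\mathbf e$ over $\mathbb C(\mathbf x)[y,1/q]$. The cokernel is the direct limit of the modules $W=\Lambda/D_y\Lambda$, which are systems by (F1). It suffices to show that $W$ is explicit.

Choose a column $\mathbf w=(w_j)$ in $\Lambda$ that represents a basis of $W$, with each $w_j$ of the form in Lemma 2(b). Then $D_i\mathbf w=C_i\mathbf w+D_y\mathbf w_i'$, with matrices $C_i$ over $\mathbb C(\mathbf x)$. All these data are defined over a finitely generated subfield $k_0\subset\mathbb C$.

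Choose $\mathbf x_0$ with coordinates algebraically independent over $k_0$, and let $q_0,B_0,\Lambda_0$ be the specializations at $\mathbf x_0$. Specialization is here an extension of scalars $k_0(\mathbf x)\to\mathbb C$, so the $w_j$ specialize to a basis of $\Lambda_0/D_y\Lambda_0$. Let $\lambda_l$ be the dual functionals. By Leibniz's rule,

$$Y_{jl}=\sum_\nu\lambda_l\!\left(\frac{D^\nu w_j}{\nu!}\Big|_{\mathbf x=\mathbf x_0}\right)(\mathbf x-\mathbf x_0)^\nu$$

is the fundamental matrix of $W$. By (4), it remains to prove that $\lambda(y^\mu q_0^{-b}\mathbf e)$ is a multisum in $(\mu,b)$ whenever $\lambda$ is a functional on $\Lambda_0$ that kills $D_y\Lambda_0$.

Expand $y^\mu q_0^{-b}$ in partial fractions. It is a combination of the $y^n$ with $n\le\mu$, and of the $(y-\beta)^{-n}$ with $q_0(\beta)=0$ and $1\le n\le b\deg q_0$. The coefficients are Laurent coefficients of a product of powers of linear polynomials. By the binomial series they are factorial multisums in $(\mu,b,n)$. So we need only show that

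$$\sum_{n\ge0}\lambda\big((y-\beta)^{-n-1}\mathbf e\big)(z-\beta)^n\qquad\text{and}\qquad-\sum_{n\ge0}\lambda(y^n\mathbf e)\,z^{-n-1}$$

are sum-series.

Each is a formal expansion of the Stieltjes transform $G(z)=\lambda(\mathbf e/(y-z))$. We integrate by parts, as is customary for semiclassical orthogonal polynomials:

$$G'(z)=\lambda\!\left(\frac{B_0(y)\,\mathbf e}{y-z}\right)=B_0(z)G(z)+\lambda\!\left(\frac{B_0(y)-B_0(z)}{y-z}\,\mathbf e\right).$$

The last term is a rational function of $z$. The system with matrix $B_0$ is explicit, as one sees by restricting a fundamental matrix of $V$ to $\mathbf x=\mathbf x_0$. Thus $(G,1)$ is a formal solution, at $\beta$ or at $\infty$, of an extension of explicit systems. Lemma 3 finishes the proof. ∎

### Several integrations

**Lemma 5.** *Let $X$ be smooth over $\mathbb C(t)$. Then $\mathcal H^i(X,H)$ is explicit. Here $g=0$ is assumed for the balanced kind, and $H=1$ for the factorial kind.*

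*Proof.* We use induction on $s=\dim X$, and may take $X$ irreducible. Write its function field as $E=\mathbb C(t,y_1,\dots,y_s)(z)$, with $z$ algebraic. Then $EH$ is a system over $\mathbb C(t,\mathbf y)$. At a generic point, the branches $z_l$ of $z$ give an invertible solution matrix with entries $z_l^{\,j}H(t,\mathbf y,z_l)$. By Lemma 1(c), $EH$ is explicit.

Let $\mathcal K_j^i$ be the $i$th cohomology of the Koszul complex of $D_{y_j},\dots,D_{y_s}$ on $EH$. There are exact sequences

$$0\to\operatorname{coker}\big(D_{y_j}\,|\,\mathcal K_{j+1}^{i-1}\big)\to\mathcal K_j^i\to\ker\big(D_{y_j}\,|\,\mathcal K_{j+1}^{i}\big)\to0 .\tag{6}$$

By Lemma 4 and descending induction on $j$, all the $\mathcal K^i_j$ are explicit.

Now $\mathcal K_1^i$ is the direct limit of the $\mathcal H^i(X',H)$ over dense open $X'\subset X$. So the image of $\mathcal H^i(X,H)$ in $\mathcal K_1^i$ is explicit. By (F1), the kernel already vanishes on one $X'$. We can pass from $X$ to $X'$ by finitely many successive removals of smooth closed subvarieties of smaller dimension. By (F2) and the induction hypothesis, the kernel is explicit too. ∎

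Finally, let $Lf=0$, with $L$ as in one of the parts of Theorem 1. By Lemmas 5 and 2(c), $\mathcal D/\mathcal DL$ is explicit of the corresponding kind. By Lemma 3, $f$ is a sum-series. Theorem 1 is proved. ∎

## 6. Other solutions, algebraic parameters and balanced sums

*Proof of Corollary A.* Identify $t$ with $N^{-1}$ and $tD_t$ with $n$. It suffices to find a left multiple $L\neq0$ of $\mathcal P$, with polynomial coefficients, such that $\mathcal D/\mathcal DL$ is explicit. Indeed, if $\varphi$ generates a sequence killed by $\mathcal P$ for large $n$, then $L\varphi$ is a Laurent polynomial, and Lemmas 2(c) and 3 apply. In the first case of the corollary, Theorem 1 and Lemma 5 supply $L$.

In the second case only the shift quotients of $F$ matter. By reflection we may write $F=P\boldsymbol\xi^{(n,\mathbf k)}\prod\Gamma(\gamma_i+m_i)$, with nonzero integer linear forms $m_i(n,\mathbf k)$. After inserting factors $(-1)^m\Gamma(\frac12+m)\Gamma(\frac12-m)$, which have trivial shift quotients, we may assume that the $m_i$ span all linear forms. Put $H=\prod y_i^{\gamma_i}e^{-y_i}$, and map

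$$\mathbf y^{\mathbf j}H\longmapsto\boldsymbol\xi^{(n,\mathbf k)}\prod\Gamma(\gamma_i+m_i+j_i)\in\mathbb C(n,\mathbf k)F .$$

Under this map $y_iD_{y_i}$ becomes multiplication by $-m_i$, so the image contains $F$. The shifts in $n,k_1,\dots,k_r$ come from multiplication by scalar multiples $\eta_0,\dots,\eta_r$ of monomials with independent exponent vectors.

Let $X$ be the smooth subvariety of the torus over $\mathbb C(t)$ defined by $t\eta_0=\eta_1=\dots=\eta_r=1$. The fields $\sum v_iy_iD_{y_i}$ with $\sum v_im_i=0$ are the invariant vector fields on $X$. Such a field with $\sum v_im_i=-n$ lifts $tD_t$.

Divide $\mathbb C[\mathbf y^{\pm1}]H$ by the multiples of $\eta_1-1,\dots,\eta_r-1$ and by the images of the invariant fields on $X$. This quotient maps to $\mathbb C(n,\mathbf k)F$ modulo $\mathbf k$-differences. After tensoring with $\mathbb C(t)$ it is the top cohomology of $(X,H)$, which is explicit by Lemma 5. Take the minimal operator of a preimage of $F$ in this cohomology, and multiply it by a polynomial in $t$ to clear denominators and torsion. The result is a telescoper $L$ of $F$, hence a left multiple of $\mathcal P$. ∎

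*Proof of Corollary B.* We show that a multisum with algebraic values can be given algebraic parameters, without changing its kind.

Its parameters generate the coordinate ring of a variety over $\overline{\mathbb Q}$ and define a complex point of that variety. Algebraic points are dense in the usual topology, and the conditions $\xi_j\neq0$ and $c_i\notin\{0,-1,\dots\}$ are open. For each $n$, the formula for $a(n)$ becomes a relation in the coordinate ring once denominators are cleared. So all these formulas persist at a nearby algebraic point.

Now apply Theorem 1(iii). With algebraic parameters, the varieties of §4 are defined over $\overline{\mathbb Q}(t)$, as the usual form of the conjecture requires. ∎

*Proof of Theorem 2.* One direction is (F4). For the other, let "explicit" refer to the balanced kind. By Theorem 1 and Lemmas 2(c) and 3, it suffices to show that an irreducible Fuchsian subquotient $\Sigma$ of some $\mathcal H^i(X,H)$ is explicit.

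Write $H=e^gH_0$, and choose $X$ irreducible of least dimension. By the proof of Lemma 5, $\Sigma$ is a subquotient of the Koszul cohomology $\mathcal K_1^i$ of $EH$. If $g$ is constant, Lemma 5 applies.

Suppose that $g$ is nonconstant and algebraic over $\mathbb C(t)$. Over a Galois closure of $\mathbb C(t,g)$, every irreducible subquotient of $\mathcal K^i_1$ is a regular system multiplied by the exponential of a conjugate of $g$. It is therefore irregular, so this case cannot occur.

Otherwise take $u=g$ as the coordinate $y_1$. The modules $\mathcal K_2^\bullet$ for $H_0$ are explicit, and by (F3) they are unions of regular systems $V$ over $\mathbb C(t,u)$. By regularity at $u=\infty$, the kernel of $D_u$ on $Ve^u$ is zero. Hence, by (6), $\Sigma$ is a subquotient of some
$$W=\Lambda e^u/D_u(\Lambda e^u),$$
with $\Lambda\subset V$ as in Lemma 4. That lemma shows that $W_0=\Lambda/D_u\Lambda$ is explicit.

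We compare monodromy. For a connection on a smooth affine curve, integration is a perfect pairing between first de Rham cohomology and first rapid-decay homology [BE]. So the solutions of $W_0$ are integrals over closed cycles in $\{u:q(t,u)\ne0\}$, with coefficients in the solutions of $V$. For $W$, the cycles may also run out to $u=-\infty$. Outside a finite set of values of $t$ the cycles move continuously, and taking boundaries gives an exact sequence of local systems

$$0\to\operatorname{Sol}(W_0)\to\operatorname{Sol}(W)\to\{\text{solutions of }V\text{ near }u=-\infty\}.\tag{7}$$

Put $z=1/u$. By Lemma 1(b), $V$ is explicit in the variables $(t,z)$. Being regular, it has a basis in which the matrix $A(t,z)$ of $D_t$ has no pole along $z=0$ [D]. Apply (4) in the direction $t$ alone, with $q$ the denominator of $A$, and evaluate at a generic point of $z=0$. This shows that the system $V_\infty$ with matrix $A(t,0)$ is explicit.

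Along a fixed loop in $t$, the trace of the monodromy of $A(t,z)$ is independent of small $z\neq0$, by integrability. It is also continuous at $z=0$. So the last term of (7) has the same character as $\operatorname{Sol}(V_\infty)$, and hence the same composition factors.

The monodromy of $\Sigma$ is therefore a composition factor of that of $W_0$ or of $V_\infty$. All three systems are Fuchsian. By the Riemann–Hilbert correspondence, $\Sigma$ is a subquotient of $W_0$ or $V_\infty$, and so it is explicit. ∎

## 7. Example: An Airy recurrence and a lemniscate recurrence

Consider first
$$(n+1)(n+2)\,a(n+2)=a(n)+a(n-1),\qquad a(-1)=a(0)=0,\quad a(1)=1 .$$
It gives the Taylor coefficients at $x=1$ of a solution of $y''=xy$. At $x=0$ this equation has the solutions
$$u(x)=\sum_k\frac{x^{3k}}{9^k\,k!\,(2/3)_k},\qquad v(x)=\sum_j\frac{x^{3j+1}}{9^j\,j!\,(4/3)_j}.$$
As in Lemma 2, the coefficient of $t^n$ in $u(x)v(x+t)-v(x)u(x+t)$ is a polynomial in $x$, here of degree at most $(n-1)/2$. Truncating at that degree and putting $x=1$, we get

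$$a(n)=\sum_{\substack{j,k\ge0\\2(j+k)<n}}\frac{\binom{3j+1}{n}-\binom{3k}{n}}{9^{j+k}\,j!\,k!\,(4/3)_j\,(2/3)_k}.$$

A recurrence of much the same appearance admits no such formula.

**Theorem 3.** *The sequence defined by*
$$(n+1)(n+2)\,a(n+2)=a(n)+(n-1)(n-2)\,a(n-2)\qquad(n\ge0),$$
*with $a(-2)=a(-1)=0$ and $a(0)=a(1)=1$, is not a multisum.*

*Proof.* The generating series is
$$f(t)=\exp\int_0^t\frac{dx}{\sqrt{1-x^4}},$$
which satisfies the Fuchsian equation $(1-t^4)f''-2t^3f'=f$. Suppose that $a$ is a multisum. By Theorem 2 and the proof of Corollary B, it is a balanced multisum with parameters in a number field. We may assume that this field contains $\sqrt{-1}$.

Choose a large prime $p$ that splits completely in the field, and embed the field in $\mathbb Q_p$. Then $p\equiv1\pmod4$, the $c_i$ lie in $\mathbb Z_p$, and the $\xi_j$ are units.

Among the $\ell$ factors of $(c_i)_\ell$, the number divisible by $p^j$ differs from $\ell/p^j$ by at most $1$. Taking norms shows that each factor has valuation $O(\log(\ell+2))$. Hence
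$$v_p\big((c_i)_\ell\big)=\frac{\ell}{p-1}+O(\log(\ell+2)).$$
By balance the linear parts cancel, and $v_p(a(n))\ge-O(\log(n+2))$.

Thus $f$ converges in the open $p$-adic unit disc. For $r<1$ the norm $\max_n|a(n)|_p\,r^n$ is multiplicative, and $f(t)f(-t)=1$, so this norm equals $1$. Letting $r\to1$ gives $a(n)\in\mathbb Z_p$ for all $n$.

Write $p=4m+1$. Expanding the exponential gives
$$a(p)\in\frac1{p!}+\frac{1}{p\,4^m}\binom{2m}{m}+\mathbb Z_p .$$
By Wilson's theorem, integrality forces $\binom{2m}m\equiv4^m\equiv\pm1\pmod p$. On the other hand, Gauss's congruence says that $\binom{2m}{m}\equiv\pm2A\pmod p$, where $p=A^2+B^2$ with $A$ odd [BEW, Ch. 9]. These are incompatible, since $0<|2A\pm1|<2\sqrt p+1<p$. ∎

*Remark.* By Theorem 1, the equation $(1-t^4)f''-2t^3f'=f$ is therefore not a right factor of the least-order telescoper of any hyperexponential function, in any number of integration variables.
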